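\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{font=\normalfont, label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\NS}{NS}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Knum}{\mathrm{K}_{\mathrm{num}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Rp}{\mathbf{R}\pi_\ast}
\newcommand{\Lp}{\mathbf{L}\pi^\ast}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}^0}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
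\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tor}{\mathrm{tor}}

\title[Stability on an ADE surface and its resolution]{Stability conditions on an ADE surface and its resolution, without wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chou proved that a projective surface $X$ with an ADE singularity carries a Bridgeland stability condition which is compatible, under pushforward, with a weak stability condition on the crepant resolution $\tX$. We give a short proof of this theorem, with the same hearts and central charges, starting from the classical Bogomolov inequality and the Hodge index theorem.

The heart on $\tX$ is obtained by one tilt. A single finiteness lemma gives Harder--Narasimhan filtrations on both surfaces. The support property follows from a summation by parts along the slope filtrations of the cohomology sheaves, so no stability condition is ever deformed.
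\end{abstract}

\maketitle

\section{Introduction}

Stability conditions on smooth projective surfaces go back to Bridgeland \cite{Bri08} and Arcara--Bertram \cite{AB13}, and Langer \cite{Lan24} extended the construction to normal surfaces. For a surface with an ADE singularity, Chou \cite{Cho24} related stability on the surface to stability on its resolution.

The purpose of this article is to give a short and self-contained proof of Chou's main theorem \cite[Theorem 1.1]{Cho24}. We prove it in the following explicit form, in which several singular points are allowed.

\begin{theorem}\label{main}
Let $\pi\colon\tX\to X$ be the crepant resolution of a complex projective surface with ADE singularities. Fix an ample Cartier divisor $H$ on $X$ and a real number $z>0$, and set
\[
Z_X:=-\ch_2+z\ch_0+iH\cdot\ch_1,\qquad
Z_{\tX}:=-\ch_2+z\ch_0+i(\pi^\ast H)\cdot\ch_1 .
\]
There are hearts $\cA\subset\Db(X)$ and $\cB\subset\Db(\tX)$ for which $\sigma_X=(Z_X,\cA)$ is a Bridgeland stability condition, $\sigma_{\tX}=(Z_{\tX},\cB)$ is a weak stability condition, and the following hold.
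\begin{enumerate}
\item[(1)] $Z_{\tX}=Z_X\circ\pi_\ast$.
\item[(2)] $\Rp$ restricts to an exact functor $\cB\to\cA$, which takes $\sigma_{\tX}$-semistable objects to $\sigma_X$-semistable objects.
\item[(3)] For every $v\in\Knum(\tX)$, pushforward defines a morphism of moduli stacks $\cM_{\sigma_{\tX}}(v)\to\cM_{\sigma_X}(\pi_\ast v)$.
\end{enumerate}
Both conditions have the support property for the lattice $\Knum(X)\simeq\Knum(\tX)/\ker\pi_\ast$.
\end{theorem}

The hearts, the central charges and the lattice are those of \cite{Cho24}; see Remark \ref{sameheart}. For an exceptional curve $C$, the semistable object $\cO_C(-1)[1]$ has zero pushforward. This is why one must divide the lattice by $\ker\pi_\ast$, and why the zero object counts as semistable in (2).

The hardest point in the earlier proofs is the support property. We deduce it from an inequality for the discriminant $\Delta=\ch_1^2-2\ch_0\ch_2$. Write $d=H\cdot\ch_1$. An object $E\in\cA$ is built from three kinds of \emph{pieces}: the shifted slope Harder--Narasimhan factors of $H^{-1}(E)$, the torsion subsheaf of $H^0(E)$, and the slope Harder--Narasimhan factors of $H^0(E)$ modulo torsion.

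\begin{theorem}\label{key}
Let $E\in\cA$ be $Z_X$-semistable with $d(E)>0$, and let $G_1,\dots,G_n$ be its pieces. Then
\[
\frac{\Delta(E)}{d(E)}\ \geq\ \sum_{d(G_j)>0}\frac{\Delta(G_j)}{d(G_j)} .
\]
\end{theorem}

This reduces the support property to Bogomolov's inequality for sheaves. The proof consists of one summation by parts and one application of the Hodge index theorem.

Chou also shows that $\sigma_{\tX}$ is a limit of stability conditions on $\tX$, that the map in (3) is surjective for suitable classes, and that the moduli stacks are algebraic of finite type. Those are separate theorems of \cite{Cho24}, which we neither use nor reprove.

\subsection{Related works}
The proof in \cite{Cho24} constructs $\cB$ as a double tilt in two ways and classifies its simple objects on the exceptional locus. It obtains Harder--Narasimhan filtrations from a chain condition, proved with double duals. It then builds a family of stability conditions on $\tX$, passes to the limit, and descends to $X$. The support property comes from a classification of semistable objects at large volume and an induction over walls. None of these steps is needed here.

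The closest earlier proof combines \cite{Lan24} with Chou's recent criterion \cite{Cho26} for lifting stability conditions along Verdier quotients. Langer refers for the Harder--Narasimhan and support properties to the smooth case \cite[Sections 5 and 6]{MS17}, where the chain condition, wall-crossing and deformation are again used. We also go from $X$ to $\tX$. However, we prove both properties on $X$ directly, and we replace the lifting theory by an explicit torsion pair. Other constructions of stability conditions on $X$ come from the general theories of \cite{LM26} and of \cite{LLL+26,Che26}.

Several of our ingredients are borrowed. The definition of $\ch_2$ on $X$ and Lemma \ref{BG}(i) follow \cite{Lan24}. Our torsion pair is modelled on the one defining perverse coherent sheaves \cite{Bri02,VdB04}. Proposition \ref{HN} is a form of the Harder--Narasimhan polygon argument; see \cite[Section 3]{Bay19}. In Section 6, the use of $H^0\circ\Lp$ comes from \cite[Proposition 6.2]{Cho24}, and the passage from lifting subobjects to preserving semistability is as in \cite[Section 3.1]{Cho26}.

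For smooth varieties, the quadratic inequality of Corollary \ref{support} goes back to \cite{BMT14}; see also \cite[Theorem 3.5]{BMS16}. Testing a semistable complex against the extreme slope factors of its cohomology sheaves is a familiar way to bound their slopes; see \cite[Section 3.1]{Piy17}. Theorem \ref{key} uses all the factors at once. It is an analogue, with degree in place of rank, of the classical formula for $\Delta/\ch_0$ along a filtration of a sheaf \cite[Section 7.3]{HL10}. We do not know of an earlier occurrence of it.

\subsection{Plan of the paper}
Section 2 fixes definitions and states the classical input. The two hearts are constructed in Section 3. Section 4 treats the central charges and the Harder--Narasimhan property, and Section 5 proves Theorem \ref{key} and the support property on $X$. Parts (2) and (3) of Theorem \ref{main} are proved in Sections 6 and 7.

\section{Preliminaries}

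All sheaves are coherent. We write $H^i$ for cohomology sheaves, $H^i_{\mathcal C}$ for cohomology with respect to a heart $\mathcal C$, and $G_{\tor}$ for the torsion subsheaf of $G$. On sheaves, $\pi_\ast$ and $\pi^\ast$ are underived. On Grothendieck groups, $\pi_\ast$ is induced by $\Rp$.

\begin{definition}\label{def}
Let $\mathcal C$ be the heart of a bounded t-structure, let $\mathrm K(\mathcal C)\to\Lambda$ be a surjection onto a lattice of finite rank, and let $Z\colon\Lambda\to\mathbb C$ be additive. We call $(Z,\mathcal C)$ a \emph{weak stability condition} if it has the three properties below.
\begin{enumerate}
\item[(a)] Every $E\in\mathcal C$ has $\Im Z(E)>0$ or $Z(E)\in\mathbb R_{\leq0}$. Put $\mu_Z(E):=-\Re Z(E)/\Im Z(E)$ in the first case and $\mu_Z(E):=+\infty$ in the second. Call $E$ \emph{semistable} if $\mu_Z(G)\leq\mu_Z(E)$ whenever $0\neq G\subseteq E$.
\item[(b)] (Harder--Narasimhan property) Every object of $\mathcal C$ has a finite filtration whose factors are semistable of strictly decreasing slopes.
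\item[(c)] (Support property) Some quadratic form on $\Lambda_{\mathbb R}$ is negative definite on $\ker Z$ and nonnegative on all semistable objects.
\end{enumerate}
It is a \emph{Bridgeland stability condition} if in addition $Z(E)\neq0$ for all $0\neq E\in\mathcal C$.
\end{definition}

A \emph{torsion pair} $(\cT,\cF)$ in $\Coh(V)$ is a pair of full additive subcategories with $\Hom(\cT,\cF)=0$, such that every sheaf has a subsheaf in $\cT$ with quotient in $\cF$. Its \emph{tilt} consists of the complexes $E$ with $H^{-1}(E)\in\cF$, $H^0(E)\in\cT$ and no other cohomology. By \cite{HRS96}, the tilt is the heart of a bounded t-structure on $\Db(V)$. In this heart, $H^{-1}(E)[1]$ is a subobject of $E$ with quotient $H^0(E)$.

From now on $\pi$, $H$ and $z$ are as in Theorem \ref{main}. We use the following standard properties of ADE singularities: $X$ is normal and $\mathbb Q$-factorial, $K_X$ is Cartier, $K_{\tX}=\pi^\ast K_X$, and $\Rp\cO_{\tX}=\cO_X$. The map $\pi$ is an isomorphism over the smooth locus $U\subseteq X$, and its fibres have dimension at most one. Hence $\mathbf R^i\pi_\ast$ vanishes on sheaves for $i\geq 2$, while $\mathbf R^1\pi_\ast$ is right exact and takes values in sheaves of finite length.

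\begin{lemma}\label{quot}
Let $G$ be a sheaf on $X$ and $G'$ a quotient of $\pi^\ast G$. Then $\mathbf R^1\pi_\ast G'=0$, and the cokernel of the adjoint map $G\to\pi_\ast G'$ has finite length.
\end{lemma}
\begin{proof}
Locally on $X$, the sheaf $G'$ is a quotient of some $\cO_{\tX}^{\oplus m}$, which gives the vanishing. The adjoint map is surjective over $U$.
\end{proof}

Let $\NS(X)_{\mathbb R}$ be the space of real divisors modulo numerical equivalence. Pullback embeds it isometrically in $\NS(\tX)_{\mathbb R}$, and its orthogonal complement is spanned by the exceptional curves. By the Hodge index theorem, $(\pi^\ast H)^\perp$ is negative definite. Therefore
\begin{equation}\label{hodge}
H^\perp\subset\NS(X)_{\mathbb R}\text{ is negative definite},\qquad D^2\leq(\pi_\ast D)^2\ \text{ for } D\in\NS(\tX)_{\mathbb R}.
\end{equation}

For $E\in\Db(X)$, let $\ch_0(E)$ be the rank, let $\ch_1(E)$ be the numerical class of the Weil divisor extending $c_1(E|_U)$, and put
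\begin{equation}\label{ch2}
\ch_2(E):=\chi(E)+\tfrac12K_X\cdot\ch_1(E)-\chi(\cO_X)\ch_0(E)\ \in\tfrac12\mathbb Z.
\end{equation}
The same formula holds on $\tX$ by Riemann--Roch. So for $E\in\Db(\tX)$ we have
\begin{equation}\label{push}
\ch(\Rp E)=\bigl(\ch_0(E),\,\pi_\ast\ch_1(E),\,\ch_2(E)\bigr).
\end{equation}
This proves Theorem \ref{main}(1).

The group $\Knum(X)$ is the quotient of $\mathrm K(X):=\mathrm K(\Db(X))$ by the classes $\alpha$ with $\chi(P,\alpha)=0$ for all perfect complexes $P$.

\begin{lemma}\label{lattice}
A class in $\mathrm K(X)$ is numerically trivial if and only if its Chern character vanishes. Moreover, $\pi_\ast$ induces a surjection $\Knum(\tX)\to\Knum(X)$.
\end{lemma}
\begin{proof}
For a sheaf $G$ on $X$, the class $[G]-\pi_\ast[\pi^\ast G]$ is a combination of classes of points. Hence $\pi_\ast\colon\mathrm K(\tX)\to\mathrm K(X)$ is onto. In the Riemann--Roch formula for $\chi(P,\pi_\ast\alpha)=\chi(\Lp P,\alpha)$, the class $\ch_1(\alpha)$ is paired only with divisors pulled back from $X$. So this number vanishes when $\ch(\pi_\ast\alpha)=0$, by \eqref{push}. Conversely, $\ch(E)$ is determined by the numbers
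\[
\chi(E\otimes\cO_X(L))=\chi(E)+L\cdot\ch_1(E)+\tfrac12L\cdot(L-K_X)\ch_0(E)
\]
for Cartier divisors $L$. Both assertions follow.
\end{proof}

We use the lattice $\Lambda:=\Knum(X)$ on both surfaces, with class map $E\mapsto[\Rp E]$ on $\tX$. We abbreviate
\[
r:=\ch_0,\qquad d:=H\cdot\ch_1\ \text{ on }X,\qquad d:=(\pi^\ast H)\cdot\ch_1\ \text{ on }\tX .
\]
These are integers and depend only on the restriction to $U$. Slope stability of torsion-free sheaves refers to the slope $d/r$, and we use the classical Harder--Narasimhan filtrations for this slope. Since subsheaves extend from open subsets, torsion-free sheaves on $X$ and $\tX$ which agree over $U$ have the same Harder--Narasimhan slopes.

Our main input is Bogomolov's inequality.

\begin{theorem}[{\cite{Bog78}, \cite[Theorem 7.3.3]{HL10}}]\label{Bog}
Let $L$ be a nef divisor with $L^2>0$ on a smooth complex projective surface. Every torsion-free sheaf $G$ which is slope semistable with respect to $L$ satisfies $\Delta(G)\geq0$.
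\end{theorem}

In the references, a sheaf with $\Delta(G)<0$ is shown to have a subsheaf $G'$ for which $c_1(G')/r(G')-c_1(G)/r(G)$ lies in the open positive cone. Such a class is positive on $L$, which gives the form above.

\section{Construction of hearts}

On $X$ we take the usual torsion pair. The class $\cT$ consists of the sheaves $T$ such that all Harder--Narasimhan slopes of $T/T_{\tor}$ are positive; it contains all torsion sheaves. The class $\cF$ consists of the torsion-free sheaves whose Harder--Narasimhan slopes are all $\leq0$. Let $\cA$ be the tilt. On $\tX$ we set
\[
\widetilde\cT:=\{\text{quotients of }\pi^\ast T\mid T\in\cT\},\qquad
\widetilde\cF:=\{F\in\Coh(\tX)\mid\pi_\ast F\in\cF\}.
\]

\begin{proposition}\label{heart}
The pair $(\widetilde\cT,\widetilde\cF)$ is a torsion pair, and its tilt $\cB$ satisfies $\Rp\cB\subseteq\cA$. In particular, $\Rp$ is t-exact and restricts to an exact functor $\cB\to\cA$.
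\end{proposition}
\begin{proof}
Adjunction gives $\Hom(\widetilde\cT,\widetilde\cF)=0$. The class $\cT$ is closed under quotients and extensions, so Lemma \ref{quot} shows that $\Rp T'=\pi_\ast T'\in\cT$ for every $T'\in\widetilde\cT$.

Given a sheaf $E$ on $\tX$, let $T\subseteq\pi_\ast E$ be the largest subsheaf in $\cT$, and let $T'\in\widetilde\cT$ be the image of $\pi^\ast T\to E$. Then $T\subseteq\pi_\ast T'\subseteq\pi_\ast E$, so $\pi_\ast T'=T$ by maximality. As $\mathbf R^1\pi_\ast T'=0$, we get $\pi_\ast(E/T')=(\pi_\ast E)/T\in\cF$. Thus we have a torsion pair.

Finally, for $F\in\widetilde\cF$ we have $\pi_\ast F\in\cF$, and $\mathbf R^1\pi_\ast F\in\cT$ because it has finite length. Hence $\Rp F[1]\in\cA$.
\end{proof}

Call an object $N\in\cB$ \emph{null} if $\Rp N=0$.

\begin{lemma}\label{null}
Every $E\in\cB$ has a null subobject $N$ such that $E/N$ has no nonzero null subobject.
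\end{lemma}
\begin{proof}
If $N$ is null, so is its quotient $H^0(N)$. Then $H^0(N)\in\widetilde\cT\cap\widetilde\cF=0$, and $N=H^{-1}(N)[1]$. An ascending chain of null subobjects of $E$ is therefore the shift of a chain of subsheaves of $H^{-1}(E)$, and so it terminates. Take $N$ maximal; an extension of null objects is null.
\end{proof}

\begin{remark}\label{sameheart}
This comparison is not used in the proof. By \cite[Lemma 3.3 and Proposition 3.4]{Cho24}, Chou's heart is the tilt of $\Coh(\tX)$ whose torsion-free class is generated under extensions by two kinds of sheaves: those with $\pi_\ast F=0$, and the torsion-free ones with all slopes $\leq0$. Both kinds lie in $\widetilde\cF$. Conversely, if $F\in\widetilde\cF$, then $F_{\tor}$ is of the first kind and $F/F_{\tor}$ is of the second. So Chou's heart is $\cB$.
\end{remark}

\section{Central charges}

We now verify conditions (a) and (b) of Definition \ref{def} on both surfaces. The first step is to carry Bogomolov's inequality down to $X$.

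\begin{lemma}\label{BG}
Let $G$ be a torsion-free sheaf on $X$.
\begin{enumerate}
\item If $G$ is slope semistable, then $\Delta(G)\geq0$.
\item If $G$ lies in $\cT$ or in $\cF$, then $\ch_2(G)\leq d(G)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The sheaf $G':=\pi^\ast G/(\pi^\ast G)_{\tor}$ agrees with $G$ over $U$, so it is slope semistable. By Lemma \ref{quot}, $G$ is a subsheaf of finite colength in $\pi_\ast G'=\Rp G'$. Hence \eqref{push} gives $\ch_1(G)=\pi_\ast\ch_1(G')$ and $\ch_2(G)\leq\ch_2(G')$. By \eqref{hodge} and Theorem \ref{Bog}, $\Delta(G)\geq\Delta(G')\geq0$.

(ii) By (i) and \eqref{hodge}, each Harder--Narasimhan factor of $G$ satisfies
\[
\ch_2\leq\frac{\ch_1^2}{2r}\leq\frac{d^2}{2rH^2}\leq d^2 .
\]
The degrees of the factors are all $>0$ or all $\leq0$, so the sum of their squares is at most $d(G)^2$.
\end{proof}

\begin{lemma}\label{positive}
Every nonzero $E\in\cA$ has $\Im Z_X(E)>0$ or $Z_X(E)\in\mathbb R_{<0}$. Consequently $(Z_{\tX},\cB)$ satisfies Definition \ref{def}(a), and the objects of $\cB$ with zero central charge are the null objects.
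\end{lemma}
\begin{proof}
Put $F=H^{-1}(E)$ and $T=H^0(E)$. Then $d(T)\geq0\geq d(F)$, so $d(E)\geq0$. If $d(E)=0$, then $d(T)=d(F)=0$. In that case $T$ has finite length $\ell$, and $\ch_2(F)\leq0$ by Lemma \ref{BG}(ii). Thus $Z_X(E)=-\ell+\ch_2(F)-z\,r(F)<0$. The second assertion follows from Proposition \ref{heart} and $Z_{\tX}=Z_X\circ\pi_\ast$.
\end{proof}

The next lemma takes the place of the usual chain condition.

\begin{lemma}\label{finite}
Let $E\in\cA$ and $c\in\mathbb R$. Then $Z_X$ takes only finitely many values on the subobjects $G\subseteq E$ with $\Re Z_X(G)\leq c$. The same holds for $Z_{\tX}$ and $E\in\cB$.
\end{lemma}
\begin{proof}
The second statement follows from the first by applying $\Rp$. For the first, note that all subobjects and quotients of $E$ have degree in $[0,d(E)]$.

We claim that for each $t\geq0$ the function $\lambda_t:=\ch_2-t\,r$ is bounded above on the subobjects $G$ of $E$. Such a $G$ is an extension of a subobject of $H^0(E)$ by a subobject of $H^{-1}(E)[1]$, so there are two cases to consider.

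If $E\in\cF[1]$, then $E/G=F[1]$ for some $F\in\cF$. Lemma \ref{BG}(ii) gives
\[
\lambda_t(G)=\lambda_t(E)+\lambda_t(F)\leq\lambda_t(E)+d(E)^2 .
\]

If $E\in\cT$, then $G\in\cT$, and $\lambda_t(G/G_{\tor})\leq d(E)^2$ by the same lemma. The kernel of the map of sheaves $G\to E$ is $H^{-1}(E/G)$, which is torsion-free. So $G_{\tor}$ embeds in $E_{\tor}$. This leaves finitely many possibilities for $\ch_1(G_{\tor})$, and gives $\chi(G_{\tor})\leq h^0(E_{\tor})$. By \eqref{ch2}, $\lambda_t(G_{\tor})=\ch_2(G_{\tor})$ is bounded above, and the claim is proved.

If $\Re Z_X(G)\leq c$, then $\lambda_0(G)+\lambda_{2z}(G)=-2\Re Z_X(G)\geq-2c$. Both summands are bounded above, so both are bounded. Hence $r(G)$, $d(G)$ and $2\ch_2(G)$ are bounded integers.
\end{proof}

\begin{proposition}\label{HN}
Both $(Z_X,\cA)$ and $(Z_{\tX},\cB)$ have the Harder--Narasimhan property.
\end{proposition}
\begin{proof}
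Let $(Z,\mathcal C)$ be either pair and let $0\neq E\in\mathcal C$. A subobject $G$ with $\mu_Z(G)\geq\mu_Z(E)$ has $\Re Z(G)\leq|\Re Z(E)|$. By Lemma \ref{finite}, we may therefore choose a nonzero subobject $E_1$ of maximal slope, and with $|Z(E_1)|$ maximal among those. If $\mathcal C=\cB$, we enlarge $E_1$ by applying Lemma \ref{null} to $E/E_1$; this does not change $Z(E_1)$. In both cases $E_1$ is semistable, and every nonzero subobject $G/E_1$ of $E/E_1$ has nonzero central charge.

Such a subobject has $\mu_Z(G/E_1)<\mu_Z(E_1)$. Otherwise $Z(G)=Z(E_1)+Z(G/E_1)$ would have either a larger slope than $Z(E_1)$, or the same slope and a larger absolute value.

Repeating the construction with $E/E_1$ gives $E_1\subset E_2\subset\cdots$ with semistable factors of strictly decreasing slopes. Each factor after the first has finite slope, and hence $\Im Z\geq1$. So the process reaches $E$ after at most $\Im Z(E)+1$ steps.
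\end{proof}

\section{Support property on the singular surface}

We first prove the inequality announced in the introduction, and then read off the quadratic form.

\begin{proof}[Proof of Theorem \ref{key}]
Put $\nu:=\mu_{Z_X}(E)\in\mathbb R$ and
\[
W:=-\Re Z_X-\nu\,\Im Z_X=\ch_2-z\,r-\nu\,d .
\]
Then $W(E)=0$. By semistability, every nonzero subobject of $E$ has $d>0$ and $W\leq0$.

Filter $H^{-1}(E)$ by its Harder--Narasimhan filtration. Filter $H^0(E)$ by its torsion subsheaf, followed by the Harder--Narasimhan filtration of the quotient. The factors lie in $\cF$ and in $\cT$ respectively. We thus obtain a filtration
\[
0=E_0\subset E_1\subset\dots\subset E_n=E
\]
in $\cA$ whose factors $G_j=E_j/E_{j-1}$ are the nonzero pieces of $E$. Write $r_j=r(G_j)$, $d_j=d(G_j)$ and $J=\{j\mid d_j>0\}$.

Since $d(E_1)>0$, all Harder--Narasimhan slopes of $H^{-1}(E)$ are strictly negative. So $j\notin J$ can only occur if $G_j$ is the torsion piece and has finite length. Set $w_j:=r_j/d_j$ for $j\in J$, and $w_j:=0$ otherwise. In order, the $w_j$ are the reciprocals of decreasing negative slopes, then $0$ for the torsion piece, and then the reciprocals of decreasing positive slopes. Hence
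\[
w_1\leq w_2\leq\dots\leq w_n .
\]
As $W(E_0)=W(E_n)=0$, summation by parts gives
\begin{equation}\label{abel}
\sum_{j\in J}\frac{r_j}{d_j}\,W(G_j)=\sum_{j=1}^nw_j\bigl(W(E_j)-W(E_{j-1})\bigr)=\sum_{j=1}^{n-1}(w_j-w_{j+1})\,W(E_j)\ \geq\ 0 .
\end{equation}

Now consider the quadratic form
\[
q:=\Delta+2rW=\ch_1^2-2z\,r^2-2\nu\,r\,d .
\]
It depends only on the pair $(r,\ch_1)$, and by \eqref{hodge} it is $\leq0$ on the hyperplane $d=0$. Let $u$ and $u_j$ be the pairs $(r,\ch_1)$ of $E$ and $G_j$. Then $u=\sum_{j\in J}u_j$, and each vector $u_j/d_j-u/d(E)$ with $j\in J$ lies in that hyperplane. Expanding the squares, we find
\begin{equation}\label{concave}
0\ \geq\ \sum_{j\in J}d_j\,q\Bigl(\frac{u_j}{d_j}-\frac{u}{d(E)}\Bigr)=\sum_{j\in J}\frac{q(u_j)}{d_j}-\frac{q(u)}{d(E)} .
\end{equation}
Since $W(E)=0$, we have $q(u)=\Delta(E)$. So \eqref{concave} and \eqref{abel} give
\[
\frac{\Delta(E)}{d(E)}\ \geq\ \sum_{j\in J}\frac{\Delta(G_j)}{d_j}+2\sum_{j\in J}\frac{r_j}{d_j}\,W(G_j)\ \geq\ \sum_{j\in J}\frac{\Delta(G_j)}{d_j}.\qedhere
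\]
\end{proof}

To handle the torsion piece, fix $A\geq0$ such that $D^2+A(H\cdot D)^2\geq0$ for every effective divisor $D$ on $X$. Such a constant exists. Indeed, choose Cartier divisors $L_k$ forming a basis of $\NS(X)_{\mathbb R}$, and $m$ such that all $mH\pm L_k$ are ample. Then $|L_k\cdot D|\leq m\,H\cdot D$, and $D^2$ is a fixed quadratic form in the numbers $L_k\cdot D$. By Lemma \ref{lattice},
\[
Q:=\Delta+A\,d^2
\]
is a quadratic form on $\Lambda_{\mathbb R}$.

\begin{corollary}\label{support}
The pair $\sigma_X=(Z_X,\cA)$ is a Bridgeland stability condition, and $Q$ gives its support property on $\Knum(X)$.
\end{corollary}
\begin{proof}
By Lemma \ref{positive} and Proposition \ref{HN}, only the support property remains. On $\ker Z_X$ we have $d=0$ and $\ch_2=zr$. There $Q=\ch_1^2-2zr^2$, which is negative definite by \eqref{hodge} and Lemma \ref{lattice}.

Let $E\in\cA$ be semistable. Each piece of $E$ satisfies $\Delta(G_j)\geq-A\,d(G_j)^2$: the torsion piece by the choice of $A$, and the others by Lemma \ref{BG}(i). If $d(E)>0$, Theorem \ref{key} gives
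\[
\frac{\Delta(E)}{d(E)}\geq-A\sum_jd(G_j)=-A\,d(E),
\]
that is, $Q(E)\geq0$. If $d(E)=0$, then $H^0(E)$ has finite length $\ell$, and $F=H^{-1}(E)$ is zero or slope semistable of slope $0$. Hence $Q(E)=\Delta(F)+2r(F)\ell\geq0$.
\end{proof}

\section{Compatibility of stability conditions}

Pushforward preserves slopes. To see that it preserves semistability, it is therefore enough to lift subobjects.

\begin{lemma}\label{lift}
Let $E\in\cB$. Every subobject $G\subseteq\Rp E$ in $\cA$ is the pushforward of a subobject of $E$ in $\cB$.
\end{lemma}
\begin{proof}
By the projection formula, the unit $G\to\Rp\Lp G$ is an isomorphism. The complex $\Lp G$ may be unbounded below, so we pass to its standard truncation $P:=\tau^{\geq-2}\Lp G\in\Db(\tX)$. The adjoint $\Lp G\to E$ of the inclusion factors through a map $f\colon P\to E$, because $E$ has no cohomology below degree $-1$. Thus the inclusion factors as
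\[
G\longrightarrow\Rp P\xrightarrow{\ \Rp f\ }\Rp E .
\]
The cone of the first arrow is $\Rp(\tau^{\leq-3}\Lp G)[1]$. It is bounded, and its cohomology sheaves lie in degrees $\leq-3$. Its $\cA$-cohomology then lies in degrees $\leq-2$, so $G\to H^0_{\cA}(\Rp P)$ is an isomorphism. Hence $G$ is the image of $H^0_{\cA}(\Rp f)$. As $\Rp$ is t-exact, $G$ is the pushforward of the image of $H^0_{\cB}(f)\colon H^0_{\cB}(P)\to E$.
\end{proof}

\begin{proposition}\label{compatible}
If $E\in\cB$ is $Z_{\tX}$-semistable, then $\Rp E$ is $Z_X$-semistable. The pair $\sigma_{\tX}=(Z_{\tX},\cB)$ is a weak stability condition, and $Q$ gives its support property on $\Lambda\simeq\Knum(\tX)/\ker\pi_\ast$.
\end{proposition}
\begin{proof}
Given $0\neq G\subseteq\Rp E$, let $G'\subseteq E$ be a lift as in Lemma \ref{lift}. Then
\[
\mu_{Z_X}(G)=\mu_{Z_{\tX}}(G')\leq\mu_{Z_{\tX}}(E)=\mu_{Z_X}(\Rp E).
\]
So $\Rp E$ is semistable, and $Q([\Rp E])\geq0$ by Corollary \ref{support}. The two central charges are the same function on $\Lambda$, so $Q$ is negative definite on $\ker Z_{\tX}\subset\Lambda_{\mathbb R}$. Conditions (a) and (b) were checked in Lemma \ref{positive} and Proposition \ref{HN}.
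\end{proof}

\section{Moduli spaces}

It remains to push forward families. Let $(V,\sigma)$ be $(X,\sigma_X)$ or $(\tX,\sigma_{\tX})$, and let $S$ be a scheme locally of finite type over $\mathbb C$. A complex on $V\times S$ is \emph{$S$-perfect} if, locally on $S$, it has bounded coherent cohomology and finite Tor-dimension over $S$. The groupoid $\cM_\sigma(v)(S)$ consists of the $S$-perfect complexes $\mathcal E$ whose derived fibres $\mathcal E_s$ at closed points are $\sigma$-semistable objects of the heart, of class $v\in\Knum(V)$.

Objects of a heart have no negative self-extensions, so $\cM_\sigma(v)$ is a substack of Lieblich's stack of complexes \cite{Lie06}, as in \cite[Section 8]{Cho24}. That stack is locally of finite type, which is why test schemes of this kind suffice.

\begin{proposition}\label{moduli}
Put $\pi_S:=\pi\times\mathrm{id}_S$. The functors $\mathbf R\pi_{S\ast}$ define a morphism of stacks $\cM_{\sigma_{\tX}}(v)\to\cM_{\sigma_X}(\pi_\ast v)$.
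\end{proposition}
\begin{proof}
Let $\mathcal E\in\cM_{\sigma_{\tX}}(v)(S)$. To check that $\mathbf R\pi_{S\ast}\mathcal E$ is $S$-perfect, we may assume that $S$ is affine. This complex has bounded coherent cohomology, since $\pi_S$ is proper. For a quasi-coherent sheaf $M$ on $S$, the projection formula gives
\[
(\mathbf R\pi_{S\ast}\mathcal E)\otimes^{\mathbf L}_{\cO_S}M\simeq\mathbf R\pi_{S\ast}(\mathcal E\otimes^{\mathbf L}_{\cO_S}M).
\]
The right side lies in a range of degrees independent of $M$, so the Tor-dimension is finite.

For any $S'\to S$, the schemes $\tX\times S$ and $X\times S'$ are Tor-independent over $X\times S$. Derived pushforward commutes with Tor-independent base change \cite[Tag 08IB]{Stacks}, so the functors $\mathbf R\pi_{S\ast}$ are canonically compatible with pullback in $S$. In particular $(\mathbf R\pi_{S\ast}\mathcal E)_s\simeq\Rp\mathcal E_s$ for every closed point $s$. This object has class $\pi_\ast v$, and it is semistable by Proposition \ref{compatible}.
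\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{support} and Proposition \ref{compatible} give $\sigma_X$ and $\sigma_{\tX}$, with their support properties. Part (1) follows from \eqref{push}, part (2) is Propositions \ref{heart} and \ref{compatible}, and part (3) is Proposition \ref{moduli}.
\end{proof}

\begin{thebibliography}{LLL+26}

\bibitem[AB13]{AB13}
Daniele Arcara and Aaron Bertram.
\newblock Bridgeland-stable moduli spaces for $K$-trivial surfaces.
\newblock {\em J. Eur. Math. Soc.}, 15(1):1--38, 2013.

\bibitem[Bay19]{Bay19}
Arend Bayer.
\newblock A short proof of the deformation property of Bridgeland stability conditions.
\newblock {\em Math. Ann.}, 375(3-4):1597--1613, 2019.

\bibitem[BMS16]{BMS16}
Arend Bayer, Emanuele Macr\`i, and Paolo Stellari.
\newblock The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds.
\newblock {\em Invent. Math.}, 206(3):869--933, 2016.

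\bibitem[BMT14]{BMT14}
Arend Bayer, Emanuele Macr\`i, and Yukinobu Toda.
\newblock Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities.
\newblock {\em J. Algebraic Geom.}, 23(1):117--163, 2014.

\bibitem[Bog78]{Bog78}
Fedor Bogomolov.
\newblock Holomorphic tensors and vector bundles on projective manifolds.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 42(6):1227--1287, 1978.

\bibitem[Bri02]{Bri02}
Tom Bridgeland.
\newblock Flops and derived categories.
\newblock {\em Invent. Math.}, 147(3):613--632, 2002.

\bibitem[Bri08]{Bri08}
Tom Bridgeland.
\newblock Stability conditions on $K3$ surfaces.
\newblock {\em Duke Math. J.}, 141(2):241--291, 2008.

\bibitem[Che26]{Che26}
Yiran Cheng.
\newblock A remark on the full support property, 2026.
\newblock arXiv:2608.14540.

\bibitem[Cho24]{Cho24}
Tzu-Yang Chou.
\newblock Stability condition on a singular surface and its resolution, 2024.
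\newblock arXiv:2411.19768.

\bibitem[Cho26]{Cho26}
Tzu-Yang Chou.
\newblock Stability manifolds and resolutions of singularities, 2026.
\newblock arXiv:2611.21297.

\bibitem[HL10]{HL10}
Daniel Huybrechts and Manfred Lehn.
\newblock {\em The geometry of moduli spaces of sheaves}.
\newblock Cambridge University Press, second edition, 2010.

\bibitem[HRS96]{HRS96}
Dieter Happel, Idun Reiten, and Sverre~O. Smal\o.
\newblock Tilting in abelian categories and quasitilted algebras.
\newblock {\em Mem. Amer. Math. Soc.}, 120(575), 1996.

\bibitem[Lan24]{Lan24}
Adrian Langer.
\newblock Bridgeland stability conditions on normal surfaces.
\newblock {\em Ann. Mat. Pura Appl. (4)}, 203(6):2653--2664, 2024.

\bibitem[Lie06]{Lie06}
Max Lieblich.
\newblock Moduli of complexes on a proper morphism.
\newblock {\em J. Algebraic Geom.}, 15(1):175--206, 2006.

\bibitem[LLL+26]{LLL+26}
Chunyi Li, Zhiyu Liu, Ziqi Liu, Emanuele Macr\`i, Alexander Perry, Paolo Stellari, and Xiaolei Zhao.
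\newblock Stability conditions and moduli spaces on projective families, 2026.
\newblock arXiv:2607.28411.

\bibitem[LM26]{LM26}
Zhiyu Liu and Tianle Mao.
\newblock Tilt-stability on singular schemes and Bogomolov--Gieseker-type inequalities, 2026.
\newblock arXiv:2605.13808.

\bibitem[MS17]{MS17}
Emanuele Macr\`i and Benjamin Schmidt.
\newblock Lectures on Bridgeland stability.
\newblock In {\em Moduli of curves}, volume~21 of {\em Lect. Notes Unione Mat. Ital.}, pages 139--211. Springer, 2017.

\bibitem[Piy17]{Piy17}
Dulip Piyaratne.
\newblock Stability conditions, Bogomolov--Gieseker type inequalities and Fano 3-folds, 2017.
\newblock arXiv:1705.04011.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors.
\newblock {\em The Stacks project}.
\newblock \url{https://stacks.math.columbia.edu}.

\bibitem[VdB04]{VdB04}
Michel Van~den Bergh.
\newblock Three-dimensional flops and noncommutative rings.
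\newblock {\em Duke Math. J.}, 122(3):423--455, 2004.

\end{thebibliography}
\end{document}
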